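\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Sone}{\mathrm{S}^1}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\e}{\epsilon}

\begin{document}

\title{Singular loci of circle quotients of Eschenburg spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The Eschenburg spaces \cite{E1} are one of the few sources of infinitely
many closed simply connected manifolds of positive sectional curvature in
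a fixed dimension. For $p,q\in\Z^3$ with $\sum p_i=\sum q_i$, the space
$E_{p,q}$ is the quotient of $\SU(3)$ by the circle action
$$
z\cdot g=z^p\,g\,\bar z^{\,q},\qquad z^p=\diag(z^{p_1},z^{p_2},z^{p_3}).
$$
We assume throughout that this action is almost free, that is, has finite
isotropy groups, so that $E_{p,q}$ is an orbifold. A second pair
$a,b\in\Z^3$ with $\sum a_i=\sum b_i$ gives a circle action $\Sone_{a,b}$
on $E_{p,q}$, namely $w\cdot[g]=[w^ag\,\bar w^{\,b}]$. Its quotient will
be called $O=O^{a,b}_{p,q}$.

Florit and Ziller \cite{FZ} used these actions to fiber the Eschenburg
spaces over 6-dimensional orbifolds. Their main theorem says when such a
fibration arises and describes the singular locus of its base. The aim of
this note is a short proof of that theorem, in which the isotropy group
of a matrix is read off from the positions of its zeros.

\medskip

For $1\le i,j\le 3$ and $\sigma\in S_3$, set
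$$
U_{ij}=\{g\in\SU(3):|g_{ij}|=1\},\qquad
M_\sigma=U_{1\sigma(1)}\cap U_{2\sigma(2)}\cap U_{3\sigma(3)}.
$$
These are the nine copies of $\U(2)$ and the six tori of \cite{FZ}. Let
$S_{ij}$ and $o_\sigma$ be their images in $O$, and write
$q_\sigma=(q_{\sigma(1)},q_{\sigma(2)},q_{\sigma(3)})$.

\begin{main}[Florit--Ziller]
The action $\Sone_{a,b}$ on the orbifold $E_{p,q}$ is almost free exactly
when, for every $\sigma\in S_3$, the vectors $p-q_\sigma$ and
$a-b_\sigma$ are linearly independent. In this case $O$ is an orbifold,
the $o_\sigma$ are points, and the $S_{ij}$ are orbifold 2-spheres which
meet as the edges of the graph in Figure 1. The singular locus of $O$ is
a union of some of these nine spheres and six points.
\end{main}

$$
\begin{array}{c|ccc}
 & o_{(23)} & o_{(13)} & o_{(12)}\\ \hline
o_{(123)} & S_{23} & S_{31} & S_{12}\\
o_{(132)} & S_{32} & S_{13} & S_{21}\\
o_{\Id}   & S_{11} & S_{22} & S_{33}
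\end{array}
$$
\begin{center}
{\small\it Figure 1. The graph $K_{3,3}$ of \cite[Figure 1]{FZ}, as a
table.\\ Each sphere joins the vertex of its row to the vertex of its
column.}
\end{center}

\medskip

The proof takes less than a page. The criterion comes from a nonzero term
in the expansion of $\det g$. The singular points are located by the
orthogonality of two rows of $g$. Each $S_{ij}$ is identified with
$\CP^1$ by a quotient of two monomials, which also displays its cone
angles.

The table in Figure 1 shortens the proofs of the other results of
\cite{FZ} as well. When $E_{p,q}$ is a manifold, let $h$ be the order of
$H^4(E_{p,q},\Z)$, and let $\alpha(\sigma,\e_1,\e_2)\in\Z_h$ be the
residues introduced in \cite{FZ}; see \eqref{alpha}. The parity of
$o_\sigma$ is that of $\sigma$.

\begin{main}
For an Eschenburg manifold $E_{p,q}$ the following are equivalent:
\begin{itemize}
\item[$(a)$] For some almost free action $\Sone_{a,b}$, the singular locus
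consists of at most three points, all of one parity.
\item[$(b)$] $\alpha(\sigma,\e_1,\e_2)=0$ for some $\sigma\in S_3$ and
$\e_1,\e_2=\pm1$.
\item[$(c)$] For $n=p-q$ or for $n=p-q_{(12)}$, one of the four integers
$n_1n_2\pm n_2n_3\pm n_3n_1$ is divisible by $h$.
\end{itemize}
\end{main}

The equivalence of $(a)$ and $(b)$ is Theorem B of \cite{FZ}. I have not
found the closed form $(c)$ in the literature. It reduces the case
analysis behind \cite[Theorem C$(i)$]{FZ} to one line:

\begin{main}[Florit--Ziller]
If $d\ge3$, the quotient of $E_d=E_{(1,1,d),(0,0,d+2)}$ by any almost free
action $\Sone_{a,b}$ has singular vertices of both parities. In
particular, its singular locus is never a single point.
\end{main}

As in \cite{FZ}, the isometric circle actions under consideration are the
$\Sone_{a,b}$. For positively curved Eschenburg manifolds there are no
others up to conjugacy, because the isometry group has rank three
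\cite{GSZ}.

Section 1 fixes notation and Section 2 discusses earlier work. Theorem~A
is proved in Section 3, and Theorems B and C in Section 4.

\section{Preliminaries}

Two textbook facts will be used. First, by the slice theorem, the quotient
of a connected manifold by an almost free action of a compact Lie group is
an orbifold. Its orbifold groups are the isotropy groups modulo the kernel
of the action. Second, every closed subgroup of $\Sone\times\Sone$ is the
common kernel of a unique lattice of characters $\Lambda\subset\Z^2$. Its
dimension is $2-\operatorname{rank}\Lambda$, and if it is finite, its
order is $[\Z^2:\Lambda]$.

\medskip

The two circles combine to an action of $T=\Sone\times\Sone$ on $\SU(3)$,
with quotient $O$. Let $K$ be the kernel of this action and $T_g$ the
isotropy group at $g$. The projection $(z,w)\mapsto w$ maps $T_g$ onto the
isotropy group of $\Sone_{a,b}$ at $[g]$. Its kernel is the isotropy group
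of the first circle at $g$, which is finite. Hence $\Sone_{a,b}$ is almost
free if and only if $T$ is. In that case $O$ is an orbifold, and $g$ lies
over a singular point if and only if $T_g\ne K$.

Put $r_{ij}=p_i-q_j$ and $s_{ij}=a_i-b_j$. An element $t=(z,w)$ multiplies
the entry $g_{ij}$ by $\chi_{ij}(t)=z^{r_{ij}}w^{s_{ij}}$. Therefore
\begin{equation}\label{iso}
T_g=\bigcap_{g_{ij}\ne0}\ker\chi_{ij},
\end{equation}
while $\sum p_i=\sum q_i$ and $\sum a_i=\sum b_i$ give
\begin{equation}\label{rel}
\chi_{1\sigma(1)}\,\chi_{2\sigma(2)}\,\chi_{3\sigma(3)}=1
\qquad\text{for all }\sigma\in S_3.
\end{equation}
We write $T_\sigma$ for the common kernel of these three characters, or
equivalently of any two of them. It is the isotropy group along
$M_\sigma$.

\section{Known descriptions of the singular locus}

The closest earlier arguments, and what is taken from them here, are the
following.

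\medskip

1. In \cite{FZ} the equation $t\cdot g=g$ is treated as a conjugacy between
two diagonal matrices. The criterion is obtained on the Lie algebra, and
the exceptional orbits by separating simple, double and triple
eigenvalues. The images of the $U_{ij}$ in $E_{p,q}$ are shown to be lens
spaces, whose circle quotients are then studied with the slice theorem.
The orders of the groups come from counting lattice points in
parallelograms. Of these steps we keep only the normalization from $\U(2)$
to $\SU(2)$ that is used there for the lens spaces.

\medskip

2. Yeroshkin \cite{Ye} extended \cite{FZ} and made some corrections to it.
Wulle and Zarei \cite[Section 2.3]{WZ} write the action entry by entry and
compute the isotropy groups by the Smith normal form, quoting Theorem A
for the shape of the singular locus. Proposition \ref{orders} below is
essentially their computation. The point of Section 3 is that the
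entrywise description also proves Theorem A. They show moreover that in
positive curvature a nonempty singular locus always has vertices of both
parities, which answers the question left open in \cite{FZ}. We neither
use nor reprove that result.

\medskip

3. Ishida and Kasuya \cite[Section 4]{IK}, working on a quadric in $\C^6$
that contains $\SU(3)$, obtain discrete isotropy from two nonzero
coordinates with independent weights. The first step of our proof is the
same idea. Describing the two-sided torus quotient of $\U(3)$ by the
moduli $|g_{ij}|$ is standard in the study of unistochastic matrices; see
\cite[Section 4]{CRS}.

\section{The singular locus}

\begin{proof}[Proof of Theorem A]
{\it The criterion.} Since $\det g\ne0$, there is a $\sigma$ with
$g_{1\sigma(1)}g_{2\sigma(2)}g_{3\sigma(3)}\ne0$, and then
$T_g\subset T_\sigma$ by \eqref{iso}. So the action is almost free if and
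only if the six isotropy groups $T_\sigma$ are finite. Now $T_\sigma$ is
finite if and only if the $3\times2$ matrix with rows
$(r_{i\sigma(i)},s_{i\sigma(i)})$ has rank two. Its columns are
$p-q_\sigma$ and $a-b_\sigma$, which proves the criterion. Assume from now
on that it holds.

\smallskip

{\it The singular points.} Let $t\in T_g\setminus K$. Then some
$\chi_{ij}(t)\ne1$, and by \eqref{rel} also $\chi_{kl}(t)\neq1$ for some
$k\ne i$, $l\ne j$. Thus $g_{ij}=g_{kl}=0$. If $m$ is the third column,
the orthogonality of rows $i$ and $k$ reads $g_{im}\bar g_{km}=0$. One of
these rows therefore has two zeros, and its remaining entry has modulus
one. So $g$ lies in one of the nine sets $U_{ij}$.

For $g\in U_{ij}$, the other entries of row $i$ and column $j$ vanish, and
the complementary $2\times2$ block is unitary. Let $\sigma,\tau$ be the
two permutations taking $i$ to $j$. If the block has a zero, it is
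diagonal or antidiagonal, so $g\in M_\sigma\cup M_\tau$. If it has none,
$g$ lies in no other $U_{kl}$, and $T_g=T_\sigma\cap T_\tau$ by
\eqref{iso}. This gives the incidences of Figure 1. It also shows that the
singular locus is the union of the $o_\sigma$ with $T_\sigma\ne K$ and the
$S_{ij}$ with $T_\sigma\cap T_\tau\ne K$.

\smallskip

{\it The spheres.} As $T_\sigma$ is finite, $\chi_{ij}$ is nontrivial. So
each $T$-orbit in $U_{ij}$ meets the set $\{g_{ij}=(-1)^{i+j}\}$ in exactly
one orbit of the one-dimensional group $H=\ker\chi_{ij}$. On this set the
complementary block runs through $\SU(2)$, which we identify with $\Sph^3$
by its first row $(x,y)$. Hence $S_{ij}=\Sph^3/H$.

The group $H$ acts almost freely, by maps $(x,y)\mapsto(\xi x,\eta y)$.
The pairs $(\xi,\eta)$ that occur form a closed one-dimensional subgroup
$\{\xi^k=\eta^l\}$ of $\Sone\times\Sone$. Finite isotropy at $(0,1)$ and
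$(1,0)$ means $kl\ne0$, and after conjugating $x$ or $y$ we may take
$k,l>0$. Consider the $H$-invariant surjection
$$
\Sph^3\to\CP^1,\qquad (x,y)\mapsto[x^k:y^l].
$$
Its value determines $|x|$ and $|y|$, so two points of a fiber differ by
some $(\xi,\eta)\in\Sone\times\Sone$. The equation $\xi^k=\eta^l$ is forced
if $xy\ne0$, and can be arranged if $xy=0$. So the fibers are the
$H$-orbits, and the orbifold $S_{ij}$ is homeomorphic to $\CP^1$. The two
poles, given by $xy=0$, are $o_\sigma$ and $o_\tau$.
\end{proof}

The group $\{\xi^k=\eta^l\}$ acts freely where $xy\neq0$, and has isotropy
$\Z_k$ and $\Z_l$ over the poles. So $S_{ij}$ is smooth away from its two
vertices, where its cone angles are $2\pi/k$ and $2\pi/l$. It is also
totally geodesic for the Eschenburg metrics, because $U_{ij}$ is the fixed
point set of the isometry that multiplies row $i$ and then column $j$ by
$-1$.

\medskip

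All the orders are given by a single formula.

\begin{prop}\label{orders}
Let the action be almost free, and consider the matrix with one row
$(r_{ij},s_{ij})$ for each nonzero entry $g_{ij}$ of $g$. Then $|T_g|$ is
the gcd of its $2\times2$ minors. The isotropy group of $\Sone_{a,b}$ at
$[g]$ is cyclic of order $|T_g|/\gcd\{r_{ij}:g_{ij}\ne0\}$.
\end{prop}

\begin{proof}
By \eqref{iso}, $|T_g|$ is the index in $\Z^2$ of the lattice spanned by
the rows, and this index is the gcd of the minors. The kernel of
$(z,w)\mapsto w$ on $T_g$ consists of the $z$ with $z^{r_{ij}}=1$ whenever
$g_{ij}\ne0$.
\end{proof}

Taking $g$ without zeros, $g\in M_\sigma$, and $g$ generic in $U_{ij}$
gives the three parts of \cite[Proposition 3.7]{FZ}. The rows omitted
there are redundant by \eqref{rel}.

\section{Small singular sets}

In this section $E_{p,q}$ is a manifold, which means that all the vectors
$p-q_\sigma$ are primitive. By \cite{E2},
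$h=|\sum_{i<j}(p_ip_j-q_iq_j)|$, and since $\sum p_i=\sum q_i$ this equals
$|r_{12}r_{13}-r_{21}r_{31}|$. The residues of \cite{FZ} are
\begin{equation}\label{alpha}
\alpha(\sigma,\e_1,\e_2)
=(x+y-u)\,r_{1\sigma(1)}-(u+v-x)\,r_{2\sigma(2)}+1 \pmod h,
\end{equation}
where $x,y,u,v$ are integers with
$x\,r_{1\sigma(2)}-y\,r_{2\sigma(3)}=\e_1$ and
$v\,r_{1\sigma(3)}-u\,r_{2\sigma(1)}=\e_2$.

\medskip

Arrange the exponents as in Figure 1:
$$
P=\begin{pmatrix}
r_{23}&r_{31}&r_{12}\\ r_{32}&r_{13}&r_{21}\\ r_{11}&r_{22}&r_{33}
\end{pmatrix},\qquad
A=\begin{pmatrix}
s_{23}&s_{31}&s_{12}\\ s_{32}&s_{13}&s_{21}\\ s_{11}&s_{22}&s_{33}
\end{pmatrix}.
$$
Up to the order of their entries, the rows $P_1,P_2,P_3$ of $P$ are the
$p-q_\sigma$ with $\sigma$ even, and its columns are those with $\sigma$
odd. The same holds for $A$ and the $a-b_\sigma$. So all rows and columns
have sum zero.

Conversely, every integer matrix $A$ with zero row and column sums comes
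from a pair $(a,b)$. Indeed, comparing a row sum with a column sum gives
$s_{ij}+s_{kl}=s_{il}+s_{kj}$, so we can take $a_i=s_{i1}$ and
$b_j=s_{11}-s_{1j}$.

For an almost free action we may also assume that $K$ is trivial. The
$r_{ij}$ are coprime, so the lattice spanned by the $(r_{ij},s_{ij})$ has a
basis $(1,c),(0,k)$. The array $(A-cP)/k$ then defines an effective action
of $T$, and the given action is its composition with
$(z,w)\mapsto(zw^c,w^k)$.

For $X,Y\in\Z^3$ with sum zero, put
$$
X\wedge Y=X_1Y_2-X_2Y_1=X_2Y_3-X_3Y_2=X_3Y_1-X_1Y_3.
$$
Then $P_1\wedge P_2=P_2\wedge P_3=P_3\wedge P_1=:\delta$, with
$|\delta|=h$. By Proposition \ref{orders}, the orders $|T_\sigma|$ at the
even vertices are the absolute values of $D_k=P_k\wedge A_k$. Those at the
odd vertices are $|n\wedge\nu|$, where $n$ and $\nu$ are corresponding
columns of $P$ and $A$. These numbers are related by
\begin{equation}\label{id}
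n_2n_3D_1+n_3n_1D_2+n_1n_2D_3=\delta\,(n\wedge\nu).
\end{equation}
To check this, let $m,\mu$ be the columns that follow $n,\nu$ cyclically,
so that $D_k=n_k\mu_k-m_k\nu_k$. The terms in $\mu$ add up to
$n_1n_2n_3\sum\mu_k=0$. After substituting $\nu_3=-\nu_1-\nu_2$, the
others give $n_1\nu_2\,(P_2\wedge P_3)-n_2\nu_1\,(P_3\wedge P_1)$.

\begin{proof}[Proof of Theorem B]
Every sphere has one vertex of each parity. So, by Theorem A, $(a)$ asks
for an almost free action and a $\sigma$ such that the three vertices with
the parity of $\sigma$ are regular. Fix $\sigma$. After replacing $q,b$ by
$q_\sigma,b_\sigma$, we may take $\sigma=\Id$, and we are looking for an
$A$ with all $D_k=\pm1$.

Any such $A$ gives an almost free action. Indeed, a column $n$ is
primitive with sum zero, so it has exactly one even entry. The left side
of \eqref{id} is therefore odd, and $n\wedge\nu\ne0$. Changing the sign of
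$A$, we may ask for $(D_1,D_2,D_3)=(\e_1,\e_2,-1)$.

As $P_1$ and $P_2$ are primitive, the equations $D_1=\e_1$ and $D_2=\e_2$
have solutions $A_1=(x,-x-y,y)$ and $A_2=(-u-v,u,v)$, unique up to adding
multiples of $P_1$ and $P_2$ respectively. Since $A_3=-A_1-A_2$, these
changes move $D_3$ through exactly one residue class mod $h$. By
\eqref{alpha}, this class is $\alpha(\sigma,\e_1,\e_2)-1$. So $D_3=-1$ can
be reached if and only if $\alpha(\sigma,\e_1,\e_2)=0$, and $(a)$ is
equivalent to $(b)$.

For any column $n$, \eqref{id} now gives
$$
n_1n_2\,\alpha(\sigma,\e_1,\e_2)\equiv
n_1n_2-\e_1n_2n_3-\e_2n_3n_1\pmod h .
$$
The entries of $P$ are units mod $h$. For, modulo a prime dividing $h$, the
matrix $P$ has rank at most one, so a zero entry would force a zero row or
column, contrary to primitivity. Hence $\alpha(\sigma,\e_1,\e_2)$ vanishes
for some signs if and only if $h$ divides one of the integers
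$n_1n_2\pm n_2n_3\pm n_3n_1$. This condition does not depend on the order
of the $n_k$. In the original numbering we can take $n=p-q$ if $\sigma$ is
odd, and $n=p-q_{(12)}$ if $\sigma$ is even. Thus $(b)$ is equivalent
to~$(c)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Here $p-q=p-q_{(12)}=(1,1,-2)$, and $h=2d+1\ge7$ divides none of the
integers $1\pm2\pm2$.
\end{proof}

\begin{rem}
The remaining parts $(ii)$--$(iv)$ of Theorem C in \cite{FZ} concern three
explicit actions on $E_d$. Proposition \ref{orders} gives the following
orders $|T_\sigma|$ for them:
$$
\begin{array}{cc|ccc|ccc}
a&b&\Id&(123)&(132)&(23)&(13)&(12)\\ \hline
(0,-1,1)&(0,0,0)&1&1&d+1&1&d+1&1\\
(0,1,1)&(2,0,0)&3&1&d+1&2d+1&d+1&1\\
(0,1,1)&(0,0,2)&1&1&d-1&1&d-1&1
\end{array}
$$
In the first and third lines $\chi_{i1}=\chi_{i2}$ for all $i$, so that
$T_{(132)}=T_{(13)}$. The singular locus is then the smooth sphere
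$S_{13}$, with group $\Z_{d+1}$ and $\Z_{d-1}$ respectively. The third line
proves part $(iv)$. The first two lines show that parts $(ii)$ and $(iii)$
of the arXiv version do not hold as printed; compare the corrections in
\cite{Ye}.
\end{rem}

\end{document}
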